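\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{prob}{Problem}

\def\D{\Delta}
\def\eps{\varepsilon}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cQ{\mathcal Q}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\E{\mathbb E}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\textbf{The iterated Aluthge transforms of an invertible generalized scalar operator converge unless its spectrum contains a radial segment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
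\maketitle

\begin{abstract}
Let $\D(T)=|T|^{1/2}U|T|^{1/2}$ be the Aluthge transform of a Hilbert space operator $T=U|T|$. Antezana, Pujals and Stojanoff proved that the iterates $\D^n(T)$ converge when $T$ is a matrix. We consider a class of invertible operators, with arbitrary spectra, which contains those similar to a normal operator and, more generally, those having a smooth functional calculus. We prove that the unitary parts of $\D^n(T)$ always converge in norm, and that $\D^n(T)$ converges in norm to a normal operator if $\sigma(T)$ contains no segment of a ray from the origin. This condition is sharp: on the similarity orbit of an invertible normal operator, the largest asymptotic oscillation of the iterates equals the length of the longest such segment.
\end{abstract}

\section{Introduction}

Let $\cH$ be a separable complex Hilbert space. The \emph{Aluthge transform} \cite{Al} of a bounded operator with polar decomposition $T=U|T|$ is $\D(T)=|T|^{1/2}U|T|^{1/2}$. It preserves the spectrum and fixes the normal operators. Jung, Ko and Pearcy \cite{JKP} conjectured that its iterates $\D^n(T)$ converge. For matrices, this was proved in size two by Ando and Yamazaki \cite{AY}, and then by Antezana, Pujals and Stojanoff, first in the diagonalizable case \cite{APS1} and later in general \cite{APS2}.

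In infinite dimensions there are weighted shifts whose iterates do not converge even weakly \cite{CJL}. This led to the following question \cite[Section 3.3]{APS3}.

\begin{prob}
For which operators $T$ does the sequence $\{\D^n(T)\}$ converge?
\end{prob}

The positive results that we know from the literature rest mainly on compactness or on a formula for the iterates. Dykema and Schultz \cite{DS} obtained strong convergence for weighted shifts over measure preserving transformations, and some composition operators are treated in \cite{LOB}. For compact operators, Bala \cite{Ba} has announced norm convergence, and Stankovi\'c \cite{St} proved convergence of the singular values. Izumi \cite{Iz} extended the theorem of \cite{APS2} to a family of matrix flows, which includes the flow of Haagerup \cite[Section 2]{HS}. None of these results covers the analogue of the diagonalizable case, the operators similar to a normal one. They do not even cover the operators similar to a unitary.

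We solve the problem, in the norm topology, for the similarity orbits of invertible normal operators. The convergence half of the solution holds in a much larger class. Write $\kappa(W)=\|W\|\,\|W^{-1}\|$. We call an invertible operator $T$ \emph{tame of order $a\ge0$} if there are invertible operators $W_\eps$ such that, as $\eps\to0$, the operators $T_\eps=W_\eps TW_\eps^{-1}$ and $T_\eps^{-1}$ stay bounded and
\[
\|[T_\eps^*,T_\eps]\|=O(\eps),\qquad \log\kappa(W_\eps)=O(\eps^{-a}).
\]
We say \emph{tame} for tame of order $1/50$. Every invertible generalized scalar operator \cite{CF}, that is, one with a continuous $C^\infty(\mathbb C)$-functional calculus, is tame. This includes the invertible spectral operators of finite type, and in particular the invertible matrices.

The answer depends on the position of the spectrum relative to the origin. A \emph{radial segment} is a set $\{rz:\ r_1\le r\le r_2\}$ with $z\ne0$ and $0<r_1<r_2$. For a compact set $K\subseteq\mathbb C\setminus\{0\}$, let $\lambda(K)$ be the length of the longest radial segment contained in $K$, or $0$ if there is none. Let $w$ be the numerical radius, which is equivalent to the operator norm, and put
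\[
\osc(T)=\limsup_{m,n\to\infty}\,w\big(\D^m(T)-\D^n(T)\big).
\]

\begin{main}\label{A}
Let $T$ be tame, and let $\D^n(T)=U_nP_n$ be the polar decomposition.
\begin{enumerate}
\item The unitary operators $U_n$ converge in norm.
\item $\osc(T)\le\lambda(\sigma(T))$.
\item If $\sigma(T)$ contains no radial segment, then $\D^n(T)$ converges in norm to a normal operator with spectrum $\sigma(T)$.
\end{enumerate}
\end{main}

\begin{main}\label{B}
Every invertible normal operator $N$ is similar to an operator $T$ with $\osc(T)=\lambda(\sigma(N))$. Consequently, the iterates of all the operators similar to $N$ converge in norm if and only if $\sigma(N)$ contains no radial segment.
\end{main}

For instance, if $\|T^k\|$ grows at most polynomially as $k\to\pm\infty$, then $\D^n(T)$ converges in norm to a unitary. If $T$ is similar to a positive operator, its iterates may diverge in norm, although those of $T-z$ converge for every non-real $z$.

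The proofs in \cite{APS1,APS2} use stable manifolds. The square of the contraction rate found there is the maximum of
\begin{equation}\label{symbol}
1-\frac{|z-z'|^2}{(|z|+|z'|)^2}
\end{equation}
over pairs of distinct eigenvalues. For an invertible operator with infinite spectrum the supremum of \eqref{symbol} over pairs of distinct spectral points is $1$, and hyperbolicity is lost. We regard \eqref{symbol} instead as the symbol of one step of a heat equation, with commutators in the role of derivatives. The self-commutator is then a second derivative. For $T$ similar to a normal operator it decays like $1/n$, which is not summable. However, $U_{n+1}-U_n$ is controlled by a third derivative, which decays like $n^{-3/2}$. The motion that remains is radial, and it cannot cross a gap of the spectrum.

Several ingredients have known models. We let the iteration act on inner products, as in Donaldson's heat flow \cite{Do}. The gradient estimate imitates Bismut's formula \cite{Bi}, and its corollary is analogous to Shi's estimates for the Ricci flow \cite{Sh}. The main step bounds the speed of the iteration by its total displacement, in the spirit of Ishikawa's theorem on nonexpansive maps \cite{Is}. It is essential here that the loss in this bound is only polynomial.

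Section 2 contains notation and examples of tame operators. Section 3 develops the estimates. Theorem \ref{A} is proved in Section 4, and Theorem \ref{B} in Section 5. Section 6 discusses rates and hypotheses. Two proofs from Section 3 are postponed to the Appendix.

\section{Preliminaries}

For $X\in B(\cH)$, let $L_X$ and $R_X$ be the left and right multiplications by $X$ on $B(\cH)$. Put $\ad X=L_X-R_X$ and $\Ad X=L_XR_{X^{-1}}$. We fix $M\ge1$ and set
\[
\cG_M=\{T:\ \|T\|\le M,\ \|T^{-1}\|\le M\}.
\]
This set is invariant under $\D$. Unless a particular tame operator is under discussion, the constants $C$ and those implicit in $O(\cdot)$ depend only on $M$. The polar decomposition of $T$ is written $T=UP$, so that $\D(T)=P^{1/2}TP^{-1/2}$.

\subsection{Elementary estimates}\label{elem}

By the Cauchy integral formula, $P$, $|T^*|$, their fixed real powers, and $U$ are Lipschitz functions of $T\in\cG_M$.

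We use two kinds of seminorms on $B(\cH)$: $q(X)=\|[X,Y]\|$ for a fixed operator $Y$, and $q(X)=\|\rho\circ\ad X\|$ for a fixed state $\rho$. Both vanish on scalars and satisfy
\[
q(XX')\le q(X)\|X'\|+\|X\|q(X'),\qquad q(X^{-1})\le\|X^{-1}\|^2q(X).
\]
So the Cauchy formula gives $q(A^c)\le Cq(A)$, for fixed $c$ and positive $A$ with $A^{\pm1}=O(1)$. If $Y=Y^*$, or if $q$ is of the second kind, then $q(T^*)=q(T)$, and therefore
\begin{equation}\label{q}
q(P)+q(U)\le C\,q(T).
\end{equation}

\subsection{The geometric mean}

For positive invertible $A,B$, the geometric mean $A\#B$ is the positive solution $X$ of $XA^{-1}X=B$. It is monotone, jointly concave and positively homogeneous. It commutes with inversion and with the congruences $A\mapsto W^*AW$, $W$ invertible \cite{KA}. For invertible $T$ and positive invertible $G$, put
\[
F_T(G)=G\,\#\,(T^*GT),\qquad \cF_T(G)=T^{*-1}F_T(F_T(G))\,T^{-1}.
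\]
Both maps are monotone, concave and homogeneous, and $F_T(I)=P$. Moreover,
\begin{equation}\label{cov}
\cF_T(W^*GW)=W^*\,\cF_{WTW^{-1}}(G)\,W,
\end{equation}
and the same identity holds for $F$.

\subsection{Tame operators}

Tameness of order $a$ is invariant under similarity. An invertible operator similar to a normal one is tame of order $0$. Further examples come from the familiar device of averaging the inner product.

\begin{pro}\label{ex}
Let $a>0$. An invertible operator $T$ is tame of order $a$ in each of the following cases:
\begin{enumerate}
\item there is a continuous unital homomorphism $\pi:C^\infty(\mathbb C)\to B(\cH)$ with $\pi(z)=T$;
\item $\|T^k\|$ grows at most polynomially as $k\to\pm\infty$;
\item $T$ is a finite upper triangular block matrix whose diagonal entries are tame of order $a$.
\end{enumerate}
\end{pro}

\begin{proof}
1. Let $A=\pi(\re z)$, $B=\pi(\operatorname{Im}z)$ and $g(\xi)=e^{i(\xi_1A+\xi_2B)}$ for $\xi\in\mathbb R^2$. By continuity of $\pi$, $\|g(\xi)\|$ grows at most polynomially. Define $W>0$ by
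\[
W^2=\int_{\mathbb R^2}g(\xi)^*g(\xi)\,e^{-\eps|\xi|}\,d\xi .
\]
Then $\kappa(W)$ is bounded by a power of $1/\eps$. Since $T$ commutes with $g(\xi)$, we have $\|WT^{\pm1}W^{-1}\|\le\|T^{\pm1}\|$. A change of variables gives $\|Wg(\xi)W^{-1}\|\le e^{\eps|\xi|/2}$. Differentiating at $\xi=0$, we see that the imaginary parts of $WAW^{-1}$ and $WBW^{-1}$ have norm at most $\eps/2$. Hence $(WTW^{-1})^*$ is within $2\eps$ of $W(A-iB)W^{-1}$, which commutes with $WTW^{-1}$.

2. Take $W^2=\sum_{k\in\mathbb Z}e^{-\eps|k|}T^{*k}T^k$. Again $\kappa(W)$ is bounded by a power of $1/\eps$, and $\|WT^{\pm1}W^{-1}\|\le e^{\eps/2}$.

3. Let $W_j$ be similarities for the diagonal entries, with $\|W_j\|=1$, and let $\kappa=\max_j\kappa(W_j)$. Take $W=\bigoplus_j(\kappa/\eps)^jW_j$. The off-diagonal entries of $WTW^{-1}$ are $O(\eps)$, and $\log\kappa(W)=O(\log(\kappa/\eps))$.
\end{proof}

\section{Some parabolic aspects of the Aluthge transform}

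\subsection{A unitarily equivalent form of $\D^2$}

Near a normal operator, $\D^2$ acts on perturbations as a diffusion followed by a conjugation by $U^*$. We first remove this conjugation. Define
\[
\Gamma=\Gamma(T)=\cF_T(I)=|T^*|^{-1}\#\,|T|,\qquad \gamma=\Gamma-I,\qquad
\Theta(T)=\Gamma^{1/2}\,T\,\Gamma^{-1/2},
\]
and
\[
d(T)=\max\{\|\Gamma\|,\|\Gamma^{-1}\|\}-1 .
\]
Note that $\|\gamma\|\le d(T)$, and that $\Gamma$ is a Lipschitz function on $\cG_M$, where $M^{-1}\le\Gamma\le M$. There is a symmetry
\begin{equation}\label{sym}
\Gamma(T^{*-1})=\Gamma(T)^{-1},\qquad \Theta(T^{*-1})=\Theta(T)^{*-1}.
\end{equation}

A hat marks the objects attached to $\hat T=\D(T)$. By \eqref{cov} for $F$, we have $T^*\Gamma T=F_T(P)=P^{1/2}\hat PP^{1/2}$. So there is a unitary $\Omega$ with
\begin{equation}\label{Om}
\Gamma^{1/2}T=\Omega\,\hat P^{1/2}P^{1/2},\qquad\text{and then}\qquad \Theta(T)=\Omega\,\D^2(T)\,\Omega^* .
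\end{equation}
It follows that $\Theta$ preserves $\cG_M$, and that $\Theta^k(T)$ is unitarily equivalent to $\D^{2k}(T)$. By induction, \eqref{cov} also gives
\begin{equation}\label{Bk}
\Theta^k(T)=B_kTB_k^{-1},\qquad B_k^*B_k=\cF_T^k(I),
\end{equation}
where $B_k=\Gamma_{k-1}^{1/2}\cdots\Gamma_0^{1/2}$ and $\Gamma_j=\Gamma(\Theta^j(T))$.

\begin{lem}\label{mono}
Let $T$ and $W$ be invertible.
\begin{enumerate}
\item The sequences $\|\Gamma_k\|$, $\|\Gamma_k^{-1}\|$ and $d(\Theta^k(T))$ are non-increasing.
\item $\Theta^k(WTW^{-1})=W_k\Theta^k(T)W_k^{-1}$ for some $W_k$ with $\kappa(W_k)\le\kappa(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cov},
\begin{equation}\label{next}
\Gamma(\Theta(T))=\Gamma^{-1/2}\cF_T(\Gamma)\,\Gamma^{-1/2}.
\end{equation}
If $c\le\Gamma\le c'$, then $c\Gamma\le\cF_T(\Gamma)\le c'\Gamma$. This proves item 1.

For item 2, scale $W$ so that $I\le W^*W\le\kappa(W)^2$. Let $B'_k$ be given by \eqref{Bk} for $WTW^{-1}$. Then $(B_k'W)^*(B_k'W)=\cF_T^k(W^*W)$ lies between $B_k^*B_k$ and $\kappa(W)^2B_k^*B_k$. Take $W_k=B_k'WB_k^{-1}$.
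\end{proof}

\begin{lem}\label{comp}
On $\cG_M$, the quantities $d(T)$, $\|[U,P]\|$ and $\|[T^*,T]\|$ are comparable. With $\nu=\|[T,\gamma]\|$, we have $\Theta(T)-T=O(\nu)$ and
\[
[T^*,T]=4\gamma P^2+O(\nu+d(T)^2),\qquad [T^*T,TT^*]=O(\nu+d(T)^2).
\]
\end{lem}

\begin{proof}
Let $D=|T|-|T^*|$. Then $\|D\|=\|[U,P]\|$, and this is comparable to $\|[T^*,T]\|$. Monotonicity of the mean gives $d(T)=O(\|D\|)$. Conversely, $\Gamma|T^*|\Gamma=|T|$ gives $D=O(d(T))$, and then $D=\gamma P+P\gamma+O(d(T)^2)$. Now $[T^*,T]=PD+DP-D^2$, and $[P,\gamma]=O(\nu)$ by \eqref{q}. This gives the first displayed formula. The second follows by taking its commutator with $P^2$. Finally, $\Theta(T)-T=[\Gamma^{1/2},T]\Gamma^{-1/2}=O(\nu)$.
\end{proof}

\subsection{The derivative of $\cF_T$}

Fix $T\in\cG_M$ and a number $\mu\ge d(T)$. Put
\[
\partial=\ad T,\qquad \bar\partial=\ad T^*,\qquad \partial'=\ad\Theta(T),\qquad \Lambda=(L_P+R_P)^{-1}.
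\]
Differentiate the equation $XG^{-1}X=T^*GT$ at $G=I$, $X=P$. We find that the derivative of $F_T$ at $I$ is $Y\mapsto P^{1/2}\Psi(Y)P^{1/2}$, where
\[
\Psi(Y)=\Lambda\big(P^{1/2}(Y+U^*YU)P^{1/2}\big).
\]
By \eqref{cov} for $F$, the chain rule and \eqref{Om}, the derivative of $\cF_T$ at $I$ is $Y\mapsto\Gamma^{1/2}\Phi(Y)\Gamma^{1/2}$, where
\[
\Phi=(\Ad\Omega)\,\hat\Psi\,\Psi .
\]
Concavity and Taylor's formula, applied to \eqref{next}, give
\begin{equation}\label{heat}
\gamma(\Theta(T))\le\Phi(\gamma),\qquad \gamma(\Theta(T))=\Phi(\gamma)+O(\mu^2).
\end{equation}

The maps $\Psi$ and $\Phi$ are averages of unitary conjugations. Let $\theta$ be uniformly distributed on $\{0,1\}$, and let $\tau$ be an independent real random variable with density $\sech(\pi x)$. Then
\begin{equation}\label{fourier}
\E\,e^{i\tau x}=\sech(x/2),\qquad \E\,[-2i\tau\,e^{i\tau x}]=\tanh(x/2)\sech(x/2).
\end{equation}
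These identities hold near the real axis, so we may substitute for $x$ the operator $\ad\log P$, whose spectrum is real. The first one yields
\begin{equation}\label{Psi}
\Psi(Y)=\E\big[P^{i\tau}U^{-\theta}\,Y\,U^{\theta}P^{-i\tau}\big].
\end{equation}
Hence $\Phi(Y)=\E[VYV^*]$ with $V=\Omega\hat P^{i\hat\tau}\hat U^{-\hat\theta}P^{i\tau}U^{-\theta}$, where $(\hat\theta,\hat\tau)$ is an independent copy of $(\theta,\tau)$. In particular, $\Psi$ and $\Phi$ are unital completely positive contractions. We also use the centered variables $\xi^1=1-2\theta$ and $\xi^2=-2i\tau$, and the maps
\[
\cD^i(Y)=\E[\xi^i\,VYV^*],\qquad \cB^1=R_P(L_U+R_U),\qquad \cB^2=L_U(L_P+R_P).
\]

\begin{lem}\label{struct}
There is a linear map $\cR=-\bar\partial\Lambda^2+O(\mu)$ on $B(\cH)$ such that:
\begin{enumerate}
\item $\Phi=\Ad\Gamma^{1/2}+\cR\partial$.
\item $\partial'\Phi=(\Phi+\cE)\partial$, where $\cE=\partial'\cR-\cR\partial=O(\mu)$.
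\item $\partial'\Phi=\cB^1\cD^1+\cB^2\cD^2+O(\mu)$. The commutators $[\Phi,\cB^i]$ and $[\Lambda^2,\partial]$ are $O(\mu)$.
\item If $Y=Y^*$, then $\|\cD^iY\|\le C(\|\partial Y\|+\mu\|Y\|)$ and
\[
(\cD^iY)^*(\cD^iY)\le C\big(\Phi(Y^2)-\Phi(Y)^2\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $P^{1/2}YP^{-1/2}=\Lambda\big(P^{1/2}(Y+PYP^{-1})P^{1/2}\big)$ and $PYP^{-1}-U^*YU=U^*(\partial Y)P^{-1}$. Therefore
\begin{equation}\label{one}
\Psi=\Ad P^{1/2}+\cQ\partial,\qquad\text{where}\quad \cQ(Z)=-\Lambda(P^{1/2}U^*ZP^{-1/2}).
\end{equation}
Compose this with the same formula for $\hat T$. Using $\hat\partial\Ad P^{1/2}=(\Ad P^{1/2})\partial$, then \eqref{Om}, and then $\Ad T=1+R_{T^{-1}}\partial$, we obtain item 1 with
\[
\cR=(\Ad\Gamma^{1/2})R_{T^{-1}}+(\Ad\Omega)\Big((\Ad\hat P^{1/2})\cQ+\hat\cQ\big(\Ad P^{1/2}+\hat\partial\cQ\big)\Big).
\]

For the approximate identities we use symbols. The maps $L_U^{\pm1}$, $R_U^{\pm1}$, $L_P^{\pm1/2}$, $R_P^{\pm1/2}$, $\Lambda$ are $O(1)$, and by Lemma \ref{comp} they commute pairwise up to $O(\mu)$. The \emph{symbol} of a polynomial in these maps is the function obtained by substituting the commuting variables $u^{\pm1}$, $v^{\pm1}$, $r^{\pm1/2}$, $s^{\pm1/2}$, $(r+s)^{-1}$. A fixed polynomial with symbol zero is $O(\mu)$: multiply it by a power of $L_P+R_P$, reorder the factors and cancel.

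Up to $O(\mu)$, we may replace $\hat T$ by $T$, $\Gamma$ by $I$, $\Omega$ by $U$, and $\partial'$ by $\partial$. All our maps then become polynomials. The symbols of $\partial$ and $\bar\partial$ are $ru-sv$ and $r/u-s/v$. Those of $\Psi$, $\cQ$ and $\Phi$ are
\[
\psi=\frac{(1+v/u)\sqrt{rs}}{r+s},\qquad q=-\frac{\sqrt{r/s}}{u(r+s)},\qquad \phi=\frac{(u+v)^2\,rs}{uv\,(r+s)^2}.
\]
By \eqref{one}, $\psi=\sqrt{r/s}+(ru-sv)q$. So the symbol of $\cR$ is
\[
\frac1{sv}+\frac uv\,q\,\big(\sqrt{r/s}+\psi\big)=\frac{s/v-r/u}{(r+s)^2},
\]
which is also the symbol of $-\bar\partial\Lambda^2$. Item 2 now follows from item 1, because $\partial'\Ad\Gamma^{1/2}=(\Ad\Gamma^{1/2})\partial$.

By \eqref{fourier}, the symbols of $\cD^1$ and $\cD^2$ are $\phi\,\frac{u-v}{u+v}$ and $\phi\,\frac{r-s}{r+s}$. Since $ru-sv=s(u-v)+u(r-s)$, item 3 follows. These two symbols are polynomial multiples of those of $\ad U$ and $\ad P$, so \eqref{q} gives the first bound of item 4. The second is the Cauchy--Schwarz inequality for $\cD^iY=\E[\xi^i(VYV^*-\Phi(Y))]$.
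\end{proof}

For $z=ru$ and $z'=sv$ with $|u|=|v|=1$, the symbol $\phi$ is the function \eqref{symbol}. Also, \eqref{one} shows that $\Psi$ maps $(T-z)^{-1}$ to $(\D(T)-z)^{-1}$. This recovers an inequality of Foia\c s, Jung, Ko and Pearcy \cite{FJKP}:
\begin{equation}\label{res}
\|(\D(T)-z)^{-1}\|\le\|(T-z)^{-1}\|,\qquad z\notin\sigma(T).
\end{equation}

\subsection{Smoothing estimates}\label{smooth}

Let $S\in\cG_M$ and $0<\mu\le1$, with $d(S)\le\mu$. A subscript $k$ marks the objects attached to $S_k=\Theta^k(S)$. By Lemma \ref{mono}, the previous subsection applies to every $S_k$ with the same $\mu$. Put
\[
\Phi_{m,k}=\Phi_{m-1}\cdots\Phi_k,\qquad p=\lceil1/\mu\rceil,\qquad \omega(j)=(j+1)^{-1/2}+\mu^{1/2},
\]
where $\Phi_{k,k}$ is the identity. Note that $\sum_{j<p}\omega(j)\le C\mu^{-1/2}$. If $Y_{k+1}=\Phi_k(Y_k)$ and $Z_k=\partial_kY_k$, then Lemma \ref{struct} gives
\begin{equation}\label{Z}
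Z_{k+1}=\Phi_k(Z_k)+\cE_k(Z_k),\qquad \cE_k=O(\mu).
\end{equation}

\begin{pro}\label{grad}
For $m\ge k$ we have $\|\partial_m\Phi_{m,k}\|\le C\,\omega(m-k)$.
\end{pro}

\begin{proof}
We may assume that $k=0$, and it suffices to bound $Z_m$ when $Y_0$ is a selfadjoint contraction. Suppose first that $2\le m\le1/\mu$. Let $J=\{j:\lfloor m/2\rfloor\le j<m\}$ and $z=\max_{j\in J}\|Z_j\|$.

For $j\in J$, \eqref{Z} gives $Z_m=\Phi_{m,j+1}Z_{j+1}+O(m\mu z)$. Since $\cB^i_{l+1}-\cB^i_l$ and $[\Phi_l,\cB^i_l]$ are $O(\mu)$, and the $\Phi_l$ are contractions,
\[
\Phi_{m,j+1}\cB^i_j=\cB^i_m\Phi_{m,j+1}+O(m\mu).
\]
Items 3 and 4 of Lemma \ref{struct} therefore give
\begin{equation}\label{bis}
Z_m=\sum_{i=1,2}\cB^i_m\,\Phi_{m,j+1}\cD^i_j\,Y_j+O(\mu+m\mu z).
\end{equation}
Take the random variables of different steps to be independent, and let $\mathbf V=V_{m-1}\cdots V_0$. Then
\[
\sum_{j\in J}\Phi_{m,j+1}\cD^i_jY_j=\E\Big[\Big(\sum_{j\in J}\xi^i_j\Big)\mathbf VY_0\mathbf V^*\Big].
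\]
The norm of this operator is at most $\E|\sum_{j\in J}\xi^i_j|\le C\sqrt m$. Averaging \eqref{bis} over $J$, we get
\[
\|Z_m\|\le C_1\big(m^{-1/2}+m\mu z\big),
\]
with $C_1\ge1$. By induction on $m$, it follows that $\|Z_m\|\le C(m+1)^{-1/2}$ as long as $m\mu\le1/(4C_1)$. For larger $m$, apply this bound to the last $\lfloor1/(4C_1\mu)\rfloor$ steps.
\end{proof}

\begin{cor}\label{shi}
With the same notation:
\begin{enumerate}
\item $\|\partial_k\gamma_k\|\le C\mu^{3/2}$ for $k\ge p$;
\item $\|\Phi_{k+p,k}\,\partial_k\|\le C\mu^{1/2}$ for every $k$;
\item $\|\partial_m^2\Phi_{m,k}\|\le C\,\omega(m-k)^2$ for $m\ge k$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $X_{l+1}=\Phi_l(X_l)+e_l$ for $m-j\le l<m$, where $j\le p$. Summing the recursion and using Proposition \ref{grad}, we obtain
\[
\|\partial_mX_m\|\le C\omega(j)\|X_{m-j}\|+C\mu^{-1/2}\max_l\|e_l\| .
\]
For item 1, take $X_l=\gamma_l$ and $j=p$, and use \eqref{heat}. For item 3, start from a contraction $Y_k$ and take $X_l=Z_l$, $j=\min\{p,\lfloor(m-k)/2\rfloor\}$. Then $\omega(j)$ and the relevant $\|Z_l\|$ are at most $C\omega(m-k)$, and $\|e_l\|\le C\mu\|Z_l\|$. For item 2, start again from a contraction $Y_k$. By \eqref{Z},
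\[
\|\Phi_{k+p,k}Z_k\|\le\|Z_{k+p}\|+C\mu\sum_{j<p}\omega(j)\le C\mu^{1/2}.\qedhere
\]
\end{proof}

\subsection{Decay of the self-commutator}

The next lemma is needed only to reach the region where $d$ is small.

\begin{lem}\label{soft}
If $T$ is invertible, then $d(\Theta^k(T))\to0$.
\end{lem}

The following proposition is the main step of the paper.

\begin{pro}\label{key}
There is an integer $C_0\ge2$, depending only on $M$, with the following property. Let $\ell\ge1$ be an integer, $t=C_0\ell^6$, $0<\mu\le t^{-3}$ and $p=\lceil1/\mu\rceil$. Let $S\in\cG_M$ satisfy $d(S)\le\mu$. Suppose that there is an invertible $W$ with
\[
d(WSW^{-1})\le\mu/2\qquad\text{and}\qquad 2\kappa(W)<e^{\ell/8}.
\]
Then $d(\Theta^{3tp}(S))\le(1-t^{-3})\,\mu$.
\end{pro}

Both proofs are in the Appendix. The idea of the second one is as follows. If the conclusion fails, then at each time there is a state on which $\gamma_k$ is nearly extremal. We show that these states almost commute with $S_k$, and therefore hardly change over $\ell p$ steps. So a single vector is stretched at almost the maximal rate during all those steps. The existence of $W$ rules this out.

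\begin{cor}\label{decay}
Let $T$ be tame of order $a\le1/50$, and let $T_n=\D^n(T)$. Then
\[
\|[T_n^*,T_n]\|=O(n^{-\alpha}),\qquad\text{where}\quad\alpha=\frac1{1+24a}>\frac23 .
\]
\end{cor}

\begin{proof}
By Lemma \ref{comp}, $d(W_\eps TW_\eps^{-1})=O(\eps)$. So for every small $\mu$ there are $W$ and an integer $\ell=O(\mu^{-a})$ with $d(WTW^{-1})\le\mu/2$ and $2\kappa(W)<e^{\ell/8}$. By Lemma \ref{mono}, the same is true for every $\Theta^k(T)$, with the same $\ell$. Since $t=O(\mu^{-6a})$, the condition $\mu\le t^{-3}$ holds for all $\mu$ below some $\mu_0>0$.

By Lemma \ref{soft}, $d(\Theta^k(T))$ eventually falls below $\mu_0$. From then on, Proposition \ref{key} improves a bound $\mu$ by a factor $1-c\mu^{18a}$, with $c>0$, in $O(\mu^{-1-6a})$ steps. Hence it halves the bound in $O(\mu^{-1-24a})$ steps. Summing over dyadic values of $\mu$ gives $d(\Theta^k(T))=O(k^{-\alpha})$. By Lemma \ref{comp}, this is the assertion for even $n$. For odd $n$, apply it to $\D(T)$, which is similar to $T$.
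\end{proof}

\section{Convergence of the iterates}

In this section $T\in\cG_M$ is fixed, and constants may depend on $T$. We write $T_n=\D^n(T)=U_nP_n$ and
\[
c_n=\|[T_n^*,T_n]\|,\qquad \beta_n=\|[T_n^*T_n,T_nT_n^*]\|.
\]
The only assumption on $T$ is
\begin{equation}\label{sum}
\sum_nc_n^{3/2}<\infty .
\end{equation}
By Corollary \ref{decay}, every tame operator satisfies it.

\subsection{The unitary parts}

\begin{pro}\label{unit}
We have $\sum_n\beta_n<\infty$, and
\[
U_{n+1}-U_n=O(\beta_n),\qquad [P_n,P_{n+1}]=O(\beta_n),\qquad P_{n+1}-P_n=O(c_n).
\]
\end{pro}

\begin{proof}
Let $k$ be large and $j=\lfloor k/2\rfloor$. Apply item 1 of Corollary \ref{shi} to $S=\Theta^j(T)$, with $\mu=d(S)+2/k$. Then $p\le k-j$, and Lemma \ref{comp} gives
\begin{equation}\label{beta}
\beta_{2k}\le C\big(c_{2\lfloor k/2\rfloor}+1/k\big)^{3/2}.
\end{equation}
The same inequality for $\D(T)$ covers the odd indices. So $\sum\beta_n<\infty$.

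Let $Q_n=U_n^*P_nU_n$. Then $\|[P_n^2,Q_n^2]\|=\beta_n$. By Section \ref{elem}, any fixed powers of $P_n$ and $Q_n$ commute up to $O(\beta_n)$. Hence
\[
T_{n+1}=U_nQ_n^{1/2}P_n^{1/2}=U_n\big(P_n^{1/4}Q_n^{1/2}P_n^{1/4}\big)+O(\beta_n).
\]
The operator in parentheses is positive, and the polar decomposition is Lipschitz on $\cG_M$. This gives the first two estimates. The third follows from $T_{n+1}-T_n=[P_n^{1/2},U_n]P_n^{1/2}=O(c_n)$.
\end{proof}

\subsection{Gaps along a ray}

Let $\mathbf T$ be the class of the sequence $(T_n)$ in the $C^*$-algebra of bounded sequences in $B(\cH)$ modulo norm null sequences. It is normal, because $c_n\to0$. Its spectrum is $\sigma(T)$: one inclusion follows from \eqref{res}, and the other from $\sigma(T_n)=\sigma(T)$. Let
\[
\cA=\{g\in C(\sigma(T)):\ g(\mathbf T)\text{ is the class of a norm convergent sequence}\}.
\]
This is a unital $C^*$-subalgebra of $C(\sigma(T))$.

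\begin{pro}\label{sep}
If two distinct points of $\sigma(T)$ are not separated by $\cA$, then they are the endpoints of a radial segment contained in $\sigma(T)$.
\end{pro}

\begin{proof}
By Proposition \ref{unit}, $z/|z|$ belongs to $\cA$. So the points have the form $r_1u_0$ and $r_2u_0$, with $|u_0|=1$ and $r_1<r_2$. Suppose that $z_0=r_0u_0\notin\sigma(T)$ for some $r_0\in(r_1,r_2)$. Choose $\eta>0$ with
\[
r_1<r_0-\eta,\qquad r_0+\eta<r_2,\qquad (1+r_0)\,\eta\,\|(T-z_0)^{-1}\|\le\tfrac12 .
\]
Let $\chi$ be a smooth function on the unit circle, supported in $\{|u-u_0|\le\eta\}$, with $\chi(u_0)=1$. Let $f\in C_c^\infty(\mathbb R)$ be equal to $1$ on $[0,r_0-\eta]$ and to $0$ on $[r_0+\eta,\infty)$. The function $\chi(z/|z|)f(|z|)$ separates our two points. We reach a contradiction by showing that $\chi(U_n)f(P_n)$ converges.

Put $X_n=\chi(U_n)f'(P_n)$. Then $\|(U_n-u_0)X_n\|$ and $\|X_n(P_n-r_0)\|$ are at most $\eta\|X_n\|$. The Fourier series of $\chi$ shows that $[P_n,X_n]=O(c_n)$. Since $T_n-z_0=U_n(P_n-r_0)+r_0(U_n-u_0)$, we get
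\[
\|(T_n-z_0)X_n\|\le(1+r_0)\,\eta\,\|X_n\|+O(c_n).
\]
By \eqref{res} and the choice of $\eta$, it follows that $X_n=O(c_n)$.

For selfadjoint $P$ and $H$, and real $x$,
\begin{align*}
e^{ix(P+H)}-e^{ixP}&=i\int_0^xe^{i(x-y)P}He^{iy(P+H)}\,dy\\
&=ixe^{ixP}H+O\big(x^2(\|[P,H]\|+\|H\|^2)\big).
\end{align*}
Integrate against the Fourier transform of $f$, and use Proposition \ref{unit}:
\[
f(P_{n+1})-f(P_n)=f'(P_n)(P_{n+1}-P_n)+O(\beta_n+c_n^2).
\]
Also $\chi(U_{n+1})-\chi(U_n)=O(\beta_n)$. So the increments of $\chi(U_n)f(P_n)$ are
\[
X_n(P_{n+1}-P_n)+O(\beta_n+c_n^2)=O(\beta_n+c_n^2),
\]
and they are summable.
\end{proof}

\subsection{The proof of Theorem \ref{A}}

In view of Corollary \ref{decay}, Theorem \ref{A} is contained in the following statement.

\begin{teo}
The three conclusions of Theorem \ref{A} hold for every invertible operator that satisfies \eqref{sum}.
\end{teo}

\begin{proof}
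Item 1 follows from Proposition \ref{unit}. Let $\lambda=\lambda(\sigma(T))$. Write $\cA=C(X)$, where $X$ is a compact quotient of $\sigma(T)$. By Proposition \ref{sep}, the fibers of the quotient map have diameter at most $\lambda$.

Fix $\eps>0$ and a number $\zeta$ with $|\zeta|=1$. By compactness, each point of $X$ has a neighborhood over which $\re(\zeta z)$ is within $\lambda/2+\eps$ of a constant. A partition of unity on $X$ then gives $g\in\cA$ with $|\re(\zeta z)-g(z)|\le\lambda/2+\eps$ on $\sigma(T)$. Thus there is an operator $B$ with
\[
\limsup_n\|\re(\zeta T_n)-B\|\le\lambda/2+\eps .
\]
Hence $\limsup_{m,n}\|\re(\zeta(T_m-T_n))\|\le\lambda$. Since $w(Y)=\max_{|\zeta|=1}\|\re(\zeta Y)\|$, item 2 follows by letting $\zeta$ run through finite nets of the circle.

If $\lambda=0$, then $(T_n)$ is a Cauchy sequence. Its limit is normal and has spectrum $\sigma(T)$, because $\mathbf T$ has these properties.
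\end{proof}

\section{Divergence along radial segments}

\subsection{A family of $2\times2$ matrices}\label{two}

We need one explicit case of the iteration studied in \cite{AY}. Let
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Sigma_x=e^{-xJ}\begin{pmatrix}1&0\\0&-1\end{pmatrix}=\begin{pmatrix}\cos x&-\sin x\\-\sin x&-\cos x\end{pmatrix}.
\]
Fix $\eps>0$. For $b\ge0$ put
\[
A(b,x)=\cosh\eps+\sqrt{\sinh^2\eps+b^2}\;\Sigma_x+bJ .
\]

\begin{lem}\label{mat}
Let $\varrho=\sqrt{\cosh^2\eps+b^2}$ and $y=\arctan(b/\cosh\eps)$. The unitary part of $A(b,x)$ is $e^{yJ}$, and
\[
\D(A(b,x))=A(b/\varrho,\,x+y).
\]
Moreover, $A(b,0)=W\operatorname{diag}(e^\eps,e^{-\eps})W^{-1}$ with $\log\kappa(W)\le b/\sinh\eps$.
\end{lem}

\begin{proof}
We have $A(b,x)=e^{yJ}P$ with $P=\varrho+\sqrt{\sinh^2\eps+b^2}\,\Sigma_{x+y}$. The matrix $P$ is real and positive, with determinant one. Hence $P^{1/2}JP^{1/2}=J$, and
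\[
P^{1/2}e^{yJ}P^{1/2}=(\cos y)P+(\sin y)J=A(b/\varrho,x+y).
\]
For the last assertion, define $\eta$ by $\sinh\eta=b/\sinh\eps$, and take
$W=\left(\begin{smallmatrix}\cosh(\eta/2)&\sinh(\eta/2)\\ \sinh(\eta/2)&\cosh(\eta/2)\end{smallmatrix}\right)$.
Then $\kappa(W)=e^\eta$.
\end{proof}

When $b$ is of order $\eps^2$, the matrix is very close to a normal one, and yet its eigenvectors turn through an angle of order one. Since $\D(X\otimes Y)=\D(X)\otimes\D(Y)$, tensor powers convert this rotation into a displacement of order one.

\begin{lem}\label{tensor}
Fix $h>0$. For $k\ge1$ let $\eps=h/k$, and put
\[
A_k=A(\pi\eps^2/2,\,0)^{\otimes k},\qquad D_k=\operatorname{diag}(e^\eps,e^{-\eps})^{\otimes k},\qquad v_k=(1,0)^{\otimes k}.
\]
Then $\sigma(D_k)\subseteq[e^{-h},e^h]$, and $A_k=W_kD_kW_k^{-1}$ with $\kappa(W_k)\le e^{\pi h/2}$. Moreover,
\[
\lim_{k\to\infty}\langle\D^n(A_k)v_k,v_k\rangle=e^{h}\ \text{ for every }n,\qquad
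\lim_{k\to\infty}\lim_{n\to\infty}\langle\D^n(A_k)v_k,v_k\rangle=e^{-h}.
\]
\end{lem}

\begin{proof}
For $W_k$ take the $k$-th tensor power of the matrix $W$ of Lemma \ref{mat}. Write $\D^n(A(\pi\eps^2/2,0))=A(b_n,x_n)$. The sequence $b_n$ decreases to $0$, and $b_n/b_{n+1}=1+\eps^2/2+O(\eps^4)$ uniformly in $n$. So $\sum_nb_n\to\pi$ as $k\to\infty$. Therefore $x_\infty=\sum_n\arctan(b_n/\cosh\eps)$ also tends to $\pi$. Now
\[
\langle\D^n(A_k)v_k,v_k\rangle=\Big(\cosh\eps+\sqrt{\sinh^2\eps+b_n^2}\,\cos x_n\Big)^k .
\]
For fixed $n$, the expression in parentheses is $1+\eps+O(\eps^2)$. Its limit as $n\to\infty$ is $1-\eps+o(\eps)$.
\end{proof}

\subsection{The proof of Theorem \ref{B}}

By Theorem \ref{A}, $\osc(T)\le\lambda(\sigma(N))$ for every $T$ similar to $N$. So we may assume that $\lambda(\sigma(N))>0$. Since $\D(cT)=c\D(T)$ for $c\in\mathbb C$, we may also assume that a longest radial segment of $\sigma(N)$ is $[e^{-h},e^h]$.

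We first split $N$. Suppose that we are given a countable family of open discs centered on $[e^{-h},e^h]$. We claim that $N$ has mutually orthogonal, infinite dimensional reducing subspaces, one inside the spectral subspace of each disc. List the discs as $O_1,O_2,\dots$, repeating each member of the family infinitely often. Let $\mathfrak m$ be a finite scalar spectral measure of $N$. Each $O_l$ contains infinitely many disjoint open sets of positive measure. So there are Borel sets $E_l\subseteq O_l$ with $0<\mathfrak m(E_{l+1})\le\mathfrak m(E_l)/3$. The sets $E_l\setminus\bigcup_{l'>l}E_{l'}$ are disjoint and have positive measure. Grouping their spectral subspaces proves the claim.

By Lemma \ref{tensor}, for every $j\ge1$ there are $k_j$ and $m_j>j$ with
\[
w\big(\D^j(A_{k_j})-\D^{m_j}(A_{k_j})\big)>e^h-e^{-h}-1/j .
\]
By continuity, there is $\eta_j>0$ with the following property. The same inequality holds with $A_{k_j}$ replaced by $(W_{k_j}\otimes I)X(W_{k_j}\otimes I)^{-1}$, whenever $X$ acts on $\mathbb C^{2^{k_j}}\otimes\ell^2$ and $\|X-D_{k_j}\otimes I\|\le\eta_j$.

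Apply the claim with one disc of radius $\eta_j$ around each diagonal entry of each $D_{k_j}$. Up to unitary equivalence, this gives
\[
N=N_0\oplus\bigoplus_{j\ge1}N_j,\qquad \|N_j-D_{k_j}\otimes I\|\le\eta_j .
\]
Normalize $\|W_{k_j}\|=1$, and let $W=I\oplus\bigoplus_j(W_{k_j}\otimes I)$. This operator is bounded and invertible. Since $\D$ respects orthogonal sums, $T=WNW^{-1}$ satisfies $\osc(T)\ge e^h-e^{-h}=\lambda(\sigma(N))$. \hfill$\square$

\section{Concluding remarks}

\subsection{Rate of convergence}

Let $U_\infty=\lim U_n$. By Corollary \ref{decay}, Proposition \ref{unit} and \eqref{beta},
\[
\|U_n-U_\infty\|=O(n^{1-3\alpha/2}).
\]
For invertible generalized scalar operators, this is $O(n^{-1/2+\eps})$ for every $\eps>0$. For invertible operators similar to a normal one, it is $O(n^{-1/2})$.

The last rate is optimal. Let $T$ be the direct sum of the matrices $A(\sinh\eps,0)$ of Section \ref{two}, for $\eps=1/k$ and $k\ge1$. By Lemma \ref{mat}, $T$ is similar to a positive operator and $U_\infty=I$. In the $k$-th summand, $b_n\ge c/k$ for $n\le k^2$, with $c>0$ absolute. Hence $\|U_n-I\|\ge c'n^{-1/2}$ for some $c'>0$.

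\subsection{The hypotheses}

Tameness cannot simply be dropped from Theorem \ref{A}. Herrero \cite{He} proved that a normal operator whose spectrum is connected and contains $0$ is a norm limit of nilpotent operators. So if $V$ is a unitary whose spectrum is the whole circle, there are nilpotents $Q_j$ with $I+Q_j\to V$. The spectrum of $T=\bigoplus_j(I+Q_j)$ is the unit circle. Each summand is tame by Proposition \ref{ex}, so its iterates tend to $I$. But for fixed $n$, we have $\D^n(I+Q_j)\to V$ as $j\to\infty$. Hence neither $\D^n(T)$ nor $U_n$ converges in norm. The exponent $1/50$ comes from the proof, and we do not know the best one.

Invertibility can be relaxed when $0$ is a pole of the resolvent, as was done for matrices in \cite{AMS}. Let $E$ and $\hat E$ be the Riesz idempotents at $0$ of $T$ and $\hat T=\D(T)$, and suppose that $T^mE=0$. Then
\[
\hat T^{m-1}\hat EP^{1/2}=P^{1/2}T^{m-1}E=0,
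\]
while $\hat T$ vanishes on $\ker P$. If $m\ge2$, this gives $\hat T^{m-1}\hat E=0$. If $m=1$, it shows that $\hat E$ is the orthogonal projection onto $\ker P$. The invertible parts of $T=(UP^{1/2})P^{1/2}$ and $\hat T=P^{1/2}(UP^{1/2})$ are similar. So $\D^m(T)$ is an orthogonal sum $0\oplus T'$, with $T'$ similar to the invertible part of $T$, and Theorem \ref{A} applies to $T'$ when that part is tame. In particular, we recover the convergence theorem of \cite{APS2} for all matrices.

We have not treated the case in which $0$ belongs to the spectrum and is not a pole. We also do not know whether radial segments can prevent strong convergence for tame operators.

\appendix
\section{Appendix}

We use the notation $S_k$, $\gamma_k$, $\Phi_k,\dots$ of Section \ref{smooth}. Given a final time $n$, choose a state $\rho_n$ on $B(\cH)$ with $\rho_n(\Gamma_n)=\|\Gamma_n\|$. Define states $\rho_k=\rho_{k+1}\circ\Phi_k$ for $k<n$. The inequality in \eqref{heat} gives
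\begin{equation}\label{back}
\rho_k(\gamma_k)\ge\rho_n(\gamma_n)=\|\Gamma_n\|-1,\qquad 0\le k\le n .
\end{equation}

\subsection{Proof of Lemma \ref{soft}}

For an operator $X$ put $K(X)=X^*X+XX^*$. Let $T\in\cG_M$, $D=|T|-|T^*|$ and $\Pi(Y)=\frac12(Y+U^*YU)$. Since $U^*TU-T=DU$,
\[
\Pi(K(T))-K(\Pi(T))=\tfrac14K(DU)=\tfrac12\Pi(D^2).
\]
By \eqref{Psi}, $\Phi$ is $\Pi$ followed by a unital completely positive map. By Lemma \ref{struct}, $\Phi(T)=\Theta(T)$. So the Kadison--Schwarz inequality gives
\[
\tfrac12\Phi(D^2)\le\Phi(K(T))-K(\Theta(T)).
\]
Apply this to $S_k=\Theta^k(T)$, evaluate $\rho_{k+1}$ and sum. We obtain $\sum_{k<n}\rho_k(D_k^2)\le4M^2$, where $D_k=|S_k|-|S_k^*|$.

Suppose that the lemma fails. By Lemma \ref{mono} and \eqref{sym}, we may assume that $\|\Gamma_n\|\ge1+c$ for all $n$, with $c>0$. Each $\rho_k$ with $k<n$ is a state composed with $\Psi_k$. So, by \eqref{back}, for every $n$ there are an operator in $\cG_M$ and a state $\rho$ such that
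\[
\rho(\Psi(\gamma))\ge c,\qquad \rho(\Psi(D^2))\le4M^2/n .
\]
Take the direct sum of these operators and a weak$^*$ cluster point of these states, and pass to the GNS representation. All our constructions commute with these operations. We obtain an invertible operator $T=UP$ and a unit vector $x$ with
\[
\langle\Psi(\gamma)x,x\rangle\ge c,\qquad \langle\Psi(D^2)x,x\rangle=0 .
\]
Let $\mathcal M$ be the closed span of the vectors $P^{is}x$, $s\in\mathbb R$. By \eqref{Psi}, $D$ vanishes on $\mathcal M$ and on $U\mathcal M$. The first subspace is invariant under $|T|$, and the second under $|T^*|$. Hence each of them reduces both operators, and $|T|=|T^*|$ there. So $\gamma$ vanishes on both subspaces. By \eqref{Psi} again, $\langle\Psi(\gamma)x,x\rangle=0$, a contradiction. \hfill$\square$

\subsection{Proof of Proposition \ref{key}}

The constants $C$ below do not depend on $C_0$ or $\ell$. Put $\delta=t^{-3}$ and $n=3tp$, so that $\mu\le\delta$. Suppose that $d(S_n)>(1-\delta)\mu$. By \eqref{sym}, replacing $S$ and $W$ by $S^{*-1}$ and $W^{*-1}$ if necessary, we may assume that $\|\Gamma_n\|-1>(1-\delta)\mu$. Let $A_k=\mu-\gamma_k$. By \eqref{back},
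\begin{equation}\label{Ak}
0\le A_k\le2\mu,\qquad \rho_k(A_k)\le\delta\mu,\qquad 0\le k\le n .
\end{equation}

\medskip\noindent
\emph{Step 1: first bounds.} Let $p\le k\le n-p$. By Corollary \ref{shi} and Lemma \ref{comp}, the operators
\begin{equation}\label{slow}
\partial_k\gamma_k,\qquad S_{k+1}-S_k,\qquad \gamma_{k+1}-\gamma_k,\qquad [S_k^*,S_k]-4\gamma_k|S_k|^2
\end{equation}
are all $O(\mu^{3/2})$. For the third one we used that $\Gamma$ is Lipschitz. Since $\rho_k=\rho_{k+p}\circ\Phi_{k+p,k}$, Corollary \ref{shi} also gives $\|\rho_k\circ\partial_k\|\le C\sqrt\mu$. By \eqref{Ak} and the Cauchy--Schwarz inequality,
\[
\|\rho_k\circ\ad\gamma_k\|\le2\rho_k(A_k^2)^{1/2}\le C\sqrt\delta\,\mu .
\]
Combining these facts with Section \ref{elem}, we get, for $p\le k<n-p$,
\begin{gather}
\|\rho_{k+1}\circ\partial_k\|=\|\rho_{k+1}\circ\bar\partial_k\|\le C\sqrt\mu,\label{b1}\\
\|\rho_{k+1}\circ\ad\gamma_k\|+\|\rho_{k+1}\circ\ad[S_k^*,S_k]\|\le C\sqrt\delta\,\mu .\label{b2}
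\end{gather}
Write $\cR_k=-\bar\partial_k\Lambda_k^2+\cR_k'$, with $\cR_k'=O(\mu)$. Then
\[
\cE_k=(\partial_{k+1}-\partial_k)\cR_k+\big(\ad[S_k^*,S_k]\big)\Lambda_k^2+\bar\partial_k[\Lambda_k^2,\partial_k]+\partial_k\cR_k'-\cR_k'\partial_k .
\]
By \eqref{slow}--\eqref{b2}, each of the first four terms has norm at most $C\sqrt\delta\,\mu$ after composition with $\rho_{k+1}$. So for every operator $Z$,
\begin{equation}\label{b3}
|\rho_{k+1}(\cE_kZ)|\le C\sqrt\delta\,\mu\,\|Z\|+C\mu\,\|\partial_kZ\| .
\end{equation}

\medskip\noindent
\emph{Step 2: an improved commutation bound.} We claim that
\begin{equation}\label{b4}
\|\rho_j\circ\partial_j\|\le C\sqrt{\mu/t},\qquad p\le j\le(\ell+1)p .
\end{equation}
Let $Y_j$ be a selfadjoint contraction. For $j\le k\le j+tp$ put $Y_k=\Phi_{k,j}(Y_j)$ and $Z_k=\partial_kY_k$. Note that $j+tp\le n-p$. By \eqref{Z},
\[
\rho_{k+1}(Z_{k+1})-\rho_k(Z_k)=\rho_{k+1}(\cE_kZ_k).
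\]
So \eqref{b3}, Proposition \ref{grad} and item 3 of Corollary \ref{shi} give, for all these $k$,
\begin{align*}
|\rho_k(Z_k)-\rho_j(Z_j)|&\le C\sqrt\delta\,\mu\sum_{i<tp}\omega(i)+C\mu\sum_{i<tp}\omega(i)^2\\
&\le Ct\sqrt{\delta\mu}+C\mu\big(t+\log(1/\mu)\big)\ \le\ C\sqrt{\mu/t}.
\end{align*}
The last inequality uses $\mu\le\delta=t^{-3}$ and $\sqrt\mu\log(1/\mu)\le C\mu^{1/6}$.

It remains to find one index at which $\rho_k(Z_k)$ is small. Let $X_k^i=\cD^i_kY_k$. By item 4 of Lemma \ref{struct},
\[
\sum_{i=1,2}\rho_{k+1}(X_k^{i*}X_k^i)\le C\big(\rho_k(Y_k^2)-\rho_{k+1}(Y_{k+1}^2)\big).
\]
The right side telescopes. So there is $k$ with $j+p\le k<j+tp$ for which the left side is at most $C\mu/t$. For this $k$, the same item and Proposition \ref{grad} give $\|X_k^i\|\le C\sqrt\mu$.

By item 3 of Lemma \ref{struct}, $Z_{k+1}$ is, up to $O(\mu)$, a sum of four terms $aX_k^ib$. Here $a$ and $b$ are products of at most two polar factors of $S_k$. By \eqref{b1} and \eqref{q},
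\[
|\rho_{k+1}(aX_k^ib)|\le|\rho_{k+1}(baX_k^i)|+C\sqrt\mu\,\|X_k^i\|\le C\sqrt{\mu/t}+C\mu .
\]
Hence $|\rho_{k+1}(Z_{k+1})|\le C\sqrt{\mu/t}$. The same bound follows for $\rho_j(Z_j)=\rho_j(\partial_jY_j)$, which proves \eqref{b4}.

\medskip\noindent
\emph{Step 3: one state for $\ell p$ steps.} Let $p\le j<k\le(\ell+1)p$. By item 1 of Lemma \ref{struct},
\[
\rho_j(A_k)-\rho_{j+1}(A_k)=\rho_{j+1}\big(\Gamma_j^{1/2}A_k\Gamma_j^{-1/2}-A_k\big)+\rho_{j+1}(\cR_j\partial_jA_k).
\]
The first term equals $\frac12\rho_{j+1}([\gamma_j,A_k])+O(\mu^3)$, which is $O(\sqrt\delta\,\mu^2)$ by \eqref{b2}. For the second, \eqref{b4}, \eqref{slow} and $\cR_j=-\bar\partial_j\Lambda_j^2+O(\mu)$ give $\|\rho_{j+1}\circ\cR_j\|\le C\sqrt{\mu/t}$. Also, by \eqref{slow},
\[
\|\partial_jA_k\|\le\|\partial_k\gamma_k\|+2\|S_k-S_j\|\,\|A_k\|\le C\ell\mu^{3/2}.
\]
Thus $|\rho_j(A_k)-\rho_{j+1}(A_k)|\le C\ell\mu^2t^{-1/2}$. Summing over $j$ and using \eqref{Ak}, we get $\rho_p(A_k)\le C\ell^2\mu\,t^{-1/2}$. Summing over $k$,
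\[
\rho_p\Big(\sum_{p\le k<(\ell+1)p}A_k\Big)\le C\ell^3t^{-1/2}=C\,C_0^{-1/2}.
\]
We now fix $C_0$ so that the right side is less than $1/4$. Then there is a unit vector $x$ with
\begin{equation}\label{vec}
\sum_{p\le k<(\ell+1)p}\langle A_kx,x\rangle\le\tfrac14 .
\end{equation}

\medskip\noindent
\emph{Step 4: the contradiction.} Write $(1+\mu)^{-1/2}\Gamma_k^{1/2}=I-a_k$. Then $0\le a_k\le I$ and $a_k\le A_k$. Put $x_p=x$ and $x_{k+1}=(I-a_k)x_k$, so that
\[
x_{k+1}-x=(I-a_k)(x_k-x)-a_kx .
\]
The row operator $\big((I-a_k)^{1/2},\,a_k^{1/2}\big)$ is a contraction. Therefore
\[
\|x_{k+1}-x\|^2\le\|x_k-x\|^2+\langle a_kx,x\rangle .
\]
By \eqref{vec}, $\|x_{(\ell+1)p}\|\ge1/2$. In the notation of \eqref{Bk} for $S$, this gives
\begin{equation}\label{low}
\|B_{(\ell+1)p}B_p^{-1}\|^2\ge\tfrac14(1+\mu)^{\ell p}.
\end{equation}

On the other hand, scale $G=W^*W$ so that $I\le G\le\kappa(W)^2$. By \eqref{cov} and the hypothesis on $W$, we have $\cF_S(G)\le(1+\mu/2)G$. Hence
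\[
\cF_S^{\ell p}(I)\le\cF_S^{\ell p}(G)\le\kappa(W)^2(1+\mu/2)^{\ell p}\,I .
\]
Apply $\cF_S^p$ to this inequality and use \eqref{Bk}. We get
\[
\|B_{(\ell+1)p}B_p^{-1}\|^2\le\kappa(W)^2(1+\mu/2)^{\ell p}.
\]
Since $(1+\mu)/(1+\mu/2)\ge e^{\mu/4}$ and $p\mu\ge1$, comparison with \eqref{low} gives $e^{\ell/4}\le4\kappa(W)^2$. This contradicts $2\kappa(W)<e^{\ell/8}$. \hfill$\square$

\end{document}
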